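\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\title{Gaussian measures maximize the entropic gap\\ in optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact worst case of the error made by entropic relaxation in optimal transport. For the quadratic cost on $\R^n$, arbitrary marginals with finite second moments and every value of the regularization parameter, the error is at most an explicit function of the average cross-difference of the optimal plan. Apart from a trivial case, equality holds only for Gaussian marginals. For small regularization the inequality becomes the entropic form of the Blaschke--Santal\'o inequality. It extends to a comparison theorem for costs of non-negative cross curvature in the pseudo-Riemannian geometry of Kim and McCann. These results follow from a new coupling theorem: every integrable probability measure on $\R^n$ is the marginal of an exchangeable pair with linear regression $\rho$ and mutual information at most $-\frac n2\log(1-\rho^2)$, the Gaussian value. As a consequence in information geometry, we obtain an analogue of Shannon's capacity formula for the class of all exponential families.
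\end{abstract}

\section{Introduction}

Consider a cost function $c$ on a product $M\times M'$ of $n$-dimensional manifolds, and probability measures $\mu$ on $M$ and $\nu$ on $M'$. For $\eps>0$, the entropically relaxed transport problem is
\begin{equation}\label{eq:EOT}
\T_\eps(\mu,\nu):=\inf_{\gamma\in\Pi(\mu,\nu)}\Big\{\int c\,d\gamma+\eps I(\gamma)\Big\},
\qquad I(\gamma):=H(\gamma\,|\,\mu\otimes\nu).
\end{equation}
Here $\Pi(\mu,\nu)$ is the set of couplings and $H$ is the relative entropy, so $I(\gamma)$ is the mutual information of $\gamma$. Omitting the second term gives the Monge--Kantorovich cost $\T_0(\mu,\nu)$. Much of computational optimal transport rests on solving \eqref{eq:EOT} in place of the original problem \cite{PC19}. We call the error $\T_\eps-\T_0$ the \emph{entropic gap}.

Adding to $c$ a function of one variable does not change the gap. It therefore depends on $c$ only through the cross-difference
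\[
\delta(p,q,p',q'):=c(p,q')+c(p',q)-c(p,q)-c(p',q').
\]
This is also the function from which Kim and McCann \cite{KM10} construct their pseudo-Riemannian metric $h$ on $M\times M'$. Wong and Yang \cite{WY} showed that $h$ induces the information geometry of the graph of an optimal map. They proposed to extend this framework to \eqref{eq:EOT}, and asked for a geometric understanding of the quantities in Pal's study \cite{Pal} of the limit $\eps\to0$.

For the quadratic cost and sufficiently regular densities, that limit takes the form
\begin{equation}\label{eq:Pal}
\T_\eps-\T_0=\frac{n\eps}{2}\log\frac1{2\pi\eps}+\frac\eps2\big(\mathcal H(\mu)+\mathcal H(\nu)\big)+o(\eps),
\end{equation}
where $\mathcal H(\mu)=-\int\mu\log\mu$ is the differential entropy; see also \cite{CT21,CRLVP}. Upper bounds of the form $\frac n2\eps\log\frac1\eps+K\eps$ were proved by Carlier, Pegon and Tamanini \cite{CPT} for $C^{1,1}$ costs and bounded, compactly supported densities. Eckstein and Nutz \cite{EN} proved them for the quadratic cost and marginals with a moment of order greater than two. These results give the correct leading order as $\eps\to0$. They do not say how large the gap can be for a given $\eps$, nor which marginals are the worst. In this paper we answer both questions, in terms of the cross-difference.

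\subsection{Summary of main results}

We write $\bar\nu$ for the mean of a measure $\nu$ on $\R^n$. Our main tool is the following notion from Stein's method \cite{Stein}.

\begin{definition}[Stein pair]
Let $\nu$ be a probability measure on $\R^n$ with finite first moment, and let $0\le\rho<1$. A \emph{Stein pair} for $(\nu,\rho)$ is a pair $(Y,Y')$ of random vectors with law $\nu$ such that $(Y',Y)$ has the same law as $(Y,Y')$ and
\begin{equation}\label{eq:reg}
\E[Y'\,|\,Y]=\rho Y+(1-\rho)\bar\nu .
\end{equation}
\end{definition}

Stein pairs always exist: keep $Y$ with probability $\rho$, and otherwise resample it. If $\nu$ has no atoms and $\rho>0$, this pair has infinite mutual information. If $\nu$ is a non-degenerate Gaussian, the Ornstein--Uhlenbeck process supplies a Stein pair with mutual information
\[
R(\rho):=-\frac n2\log(1-\rho^2).
\]
Our first result is that no measure needs more than this.

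\begin{theorem}\label{thm:pair}
For every probability measure $\nu$ on $\R^n$ with finite first moment and every $0\le\rho<1$, there is a Stein pair for $(\nu,\rho)$ with
\[
I(Y;Y')\le R(\rho).
\]
The bound cannot be improved when $\nu$ is a non-degenerate Gaussian.
\end{theorem}

The measure may be discrete, singular or heavy-tailed, and the statement is affine invariant. The remaining results involve the increasing function
\begin{equation}\label{eq:F}
F(\sigma):=\min_{0\le\rho<1}\Big\{(1-\rho)\sigma-\tfrac12\log(1-\rho^2)\Big\},\qquad\sigma\ge0 .
\end{equation}
The minimum is attained where $\rho/(1-\rho^2)=\sigma$, which gives
\begin{equation}\label{eq:Fexplicit}
F(\sigma)=\sigma+\frac{1-\sqrt{1+4\sigma^2}}2+\frac12\log\frac{1+\sqrt{1+4\sigma^2}}2
\le\frac12+\frac12\log(1+\sigma).
\end{equation}

\begin{theorem}\label{thm:quad}
Let $c(p,q)=\frac12|p-q|^2$, and let $\mu,\nu$ be probability measures on $\R^n$ with finite second moments. Let $\gamma_0$ be an optimal coupling and put $S=\frac12\iint\delta\,d\gamma_0\,d\gamma_0$. Then for every $\eps>0$,
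\begin{equation}\label{eq:main}
\T_\eps(\mu,\nu)-\T_0(\mu,\nu)\le n\eps\,F\Big(\frac{S}{n\eps}\Big).
\end{equation}
If $S>0$, equality holds if and only if $\mu$ and $\nu$ are Gaussian and the product of their covariance matrices is a positive multiple of the identity.
\end{theorem}

The number $S$ is the average $c$-divergence between two independent points of the optimal plan. Comparing \eqref{eq:main} with \eqref{eq:Pal} as $\eps\to0$ gives Fathi's entropic form \cite{Fathi18} of the Blaschke--Santal\'o inequality (Remark \ref{rem:BS}). Thus \eqref{eq:main} is a version of that inequality for positive $\eps$, and it remains meaningful for measures without densities. Our proof uses neither symmetrization nor an inequality of Brunn--Minkowski type.

The quadratic cost is the flat model of the pseudo-Riemannian framework. In Section \ref{sec:curved} we prove a comparison theorem (Theorem \ref{thm:curved}): the bound \eqref{eq:main} holds for every bi-convex cost of non-negative cross curvature, with $S$ measured by the metric $h$ along null geodesics.

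In Section \ref{sec:flat} we turn to dually flat geometry. Let
\[
P_\theta(dz)=e^{\theta\cdot T(z)-\phi(\theta)}P(dz)
\]
be an exponential family on a Polish space, where $\theta$ ranges over the interior $\Theta\subset\R^n$ of the natural parameter space. Given a prior $w$ on $\Theta$, let $\theta$ have law $w$, and let $Z$ have conditional law $P_\theta$.

\begin{theorem}\label{thm:cap}
Put $\bar D=\iint H(P_\theta|P_{\theta'})\,dw(\theta)\,dw(\theta')$. If $\bar D<\infty$, then
\begin{equation}\label{eq:cap}
I(\theta;Z)\le nF(\bar D/n).
\end{equation}
The function $F$ is optimal. For every $\sigma>0$, the supremum of $\frac1nI(\theta;Z)$ over all $n$-parameter families and all priors with $\bar D\le n\sigma$ tends to $F(\sigma)$ as $n\to\infty$.
\end{theorem}

For the Gaussian location family with an isotropic Gaussian prior, Shannon's formula reads $I(\theta;Z)=\frac n2\log(1+\bar D/n)$. By \eqref{eq:Fexplicit}, no exponential family exceeds this by more than half a nat per parameter. The general bound $I(\theta;Z)\le\bar D$ (see \cite{Aminian}) is the case $\rho=0$ of \eqref{eq:F}. The growth rate $\frac n2\log k$ for $k$ observations is classical for regular models \cite{CB90,HO97}. In contrast, \eqref{eq:cap} is non-asymptotic and needs no assumption on the Fisher information or on the prior.

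We close the introduction with the related literature. The closest work we know is the recent paper of Zou, Chen, \"Ozg\"ur and Wang \cite{ZCOW} on information-constrained transport, a problem studied in \cite{BWO}. They prove that among measures with a given mean and covariance, the Gaussian needs the most information to couple two copies with a prescribed positive semidefinite cross-covariance. This yields the case $\mu=\nu$ of \eqref{eq:main}. It also allows matrix targets that we do not treat. When $\mu\ne\nu$, the transported point is in general a nonlinear function of $Y$, and the cross-covariance of $(Y,Y')$ no longer controls the cost. The conditional identity \eqref{eq:reg} does.

Other Gaussian comparisons, in which the marginals enter through their entropies or through $L^p$ norms, are due to Aras and Courtade \cite{AC} and to Nakamura and Tsuji \cite{NT}. The use of a martingale property to cancel the first-order term of a cost comes from \cite{EN}. The Stein kernels constructed from moment maps in \cite{Fathi19} may be viewed as infinitesimal versions of our pairs. Finally, second variations at extremizers of volume products were exploited in \cite{Klartag,CKLR}. We apply that idea to a different functional, and combine it with a maximum principle in $\rho$.

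\section{The entropic gap and the pseudo-Riemannian framework}\label{sec:prelim}

This section collects the background. Logarithms are natural throughout.

\subsection{Relative entropy}

We use the chain rule and the data processing inequality freely. We also use that $H(\alpha|\beta)$ is jointly lower semicontinuous under weak convergence, and that for bounded measurable $b$,
\begin{equation}\label{eq:Gibbs}
H(\alpha|\beta)\ge\int b\,d\alpha-\log\int e^b\,d\beta .
\end{equation}

Let $\gamma$ be a coupling of $\mu$ with a measure $\nu$ on $\R^n$, and let $(Y,Y')$ be a Stein pair for $(\nu,\rho)$. We may \emph{glue} them. This means that we construct $(X,Y,Y')$ so that $(X,Y)$ has law $\gamma$, and $X$ and $Y'$ are conditionally independent given $Y$. Then the law of $(X,Y')$ belongs to $\Pi(\mu,\nu)$, and
\begin{align}
\E[Y-Y'\,|\,X,Y]&=(1-\rho)(Y-\bar\nu),\label{eq:glue1}\\
I(X;Y')+I(Y;Y'\,|\,X)&=I(Y;Y').\label{eq:glue2}
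\end{align}

\subsection{$c$-divergence}

Let $\gamma_0$ be an optimal coupling with support $G$ and Kantorovich potentials $(\varphi,\psi)$. The $c$-divergence \cite{PW18} between points $x=(p,q)$ and $x'=(p',q')$ of $G$ is
\[
\mathbf D[x:x']=c(p,q')-\varphi(p)-\psi(q').
\]
Its symmetrization is $\delta$, as observed in \cite{WY}. Hence
\[
S=\frac12\iint\delta\,d\gamma_0\,d\gamma_0=\iint\mathbf D\,d\gamma_0\,d\gamma_0=\int c\,d(\mu\otimes\nu)-\T_0 .
\]
In particular $S\geq0$, and $S$ does not depend on the choice of $\gamma_0$.

For the quadratic cost, $S=\int p\cdot(q-\bar\nu)\,d\gamma_0$. In this case $S$ and the entropic gap are unchanged by translations of either marginal, and by the maps $(p,q)\mapsto(Ap,A^{-\top}q)$ with $A$ invertible. Indeed, these operations change $c$ only by functions of one variable.

\begin{example}[Gaussian marginals]\label{ex:gauss}
Suppose $\mu$ and $\nu$ are Gaussian and the product of their covariances is $s^2\Id$ with $s>0$. By the invariances above we may take $\mu=\nu=N(0,s\Id)$, so that $S=ns$. Let $(X,Y)$ be any coupling, and define $r$ by $\E[X\cdot Y]=rS$. Then $\E|Y-rX|^2=ns(1-r^2)$. Gaussian measures maximize entropy for a given second moment, so
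\[
I(X;Y)\ge\mathcal H(Y)-\mathcal H(Y-rX)\ge-\frac n2\log(1-r^2).
\]
The cost of this coupling is $\T_0+(1-r)S$. Therefore $\T_\eps-\T_0\ge n\eps F(S/n\eps)$, which agrees with the known closed form \cite{JMPC}.

A Stein pair for $(\nu,\rho)$ has $r=\rho$. By affine invariance, this also proves the last assertion of Theorem \ref{thm:pair}.
\end{example}

\subsection{Cross curvature}\label{sec:KM}

Let $c$ be smooth. We call it \emph{bi-convex} if, for all $(p,q)$, the maps
\[
-D_pc(p,\cdot):M'\to T_p^*M,\qquad -D_qc(\cdot,q):M\to T_q^*M'
\]
are diffeomorphisms onto convex open sets. In the notation of \cite{WY}, the metric of Kim and McCann is
\[
h(u\oplus v,u\oplus v)=-c_{i:\bar j}\,u^iv^{\bar j},\qquad u\in T_pM,\ v\in T_qM',
\]
where $c_{i:\bar j}$ is the matrix of mixed second derivatives.

A vertical curve $t\mapsto(p,q(t))$ is a null geodesic exactly when $D_pc(p,q(t))$ is affine in $t$, and similarly for horizontal curves \cite{KM10}. Given a horizontal geodesic $(p(s),q)$ and a vertical geodesic $(p,q(t))$ leaving $(p,q)$ with velocities $u$ and $v$, the cross curvature is
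\[
\mathfrak S(u,v)=-\partial_s^2\partial_t^2\,c(p(s),q(t))\big|_{s=t=0}.
\]
We say that $c$ has \emph{non-negative cross curvature} if $\mathfrak S(u,v)\ge0$ for all $u$ and $v$. The following lemma is due to Kim and McCann \cite{KM12}. We recall the short proof.

\begin{lemma}\label{lem:KM}
Let $c$ be bi-convex with non-negative cross curvature, and let $(p_0,q(t))$ be a vertical geodesic. Then $t\mapsto c(p_0,q(t))-c(p,q(t))$ is convex for every $p\in M$.
\end{lemma}

\begin{proof}
Fix $t_0$. Let $(p(s),q(t_0))$, $0\le s\le1$, be the horizontal geodesic with $p(0)=p_0$ and $p(1)=p$. Put
\[
\chi(s)=\partial_t^2\big[c(p_0,q(t))-c(p(s),q(t))\big]\big|_{t=t_0}.
\]
Then $\chi(0)=0$, and $\chi'(0)=0$ because $D_pc(p_0,q(t))$ is affine in $t$. The acceleration $\ddot q(t_0)$ enters $\chi''(s)$ only through its pairing with $\partial_s^2D_qc(p(s),q(t_0))$, which is zero. So in computing $\chi''(s)$ we may replace $q(t)$ by the vertical geodesic over $p(s)$ with the same velocity. This gives $\chi''(s)=\mathfrak S(\dot p(s),\dot q(t_0))\ge0$, and hence $\chi(1)\ge0$.
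\end{proof}

\section{Stein pairs with small information}\label{sec:pairs}

In this section we prove Theorem \ref{thm:pair}. For measures on a fixed finite set, we maximize the least possible information over both the weights and $\rho$. At a maximum, the second variation in the weights bounds the derivative in $\rho$ by its Gaussian value.

\subsection{Preliminaries}

Fix distinct points $y_1,\dots,y_N\in\R^n$, and let $\Delta$ be the simplex of probability vectors on them. For $m\in\Delta$ write $\bar m=\sum_im_iy_i$. The laws of Stein pairs for $(m,\rho)$ form the set $\mathcal E(m,\rho)$ of symmetric $N\times N$ matrices $\gamma$ with non-negative entries such that, for all $i$,
\begin{equation}\label{eq:constraints}
\sum_j\gamma_{ij}=m_i,\qquad\sum_j\gamma_{ij}y_j=m_i\big(\rho y_i+(1-\rho)\bar m\big).
\end{equation}
This set is compact and convex, and it contains
\[
\gamma^0(m,\rho):=\rho\,\mathrm{diag}(m)+(1-\rho)\,mm^\top .
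\]
The mutual information $I(\gamma)=\sum_{ij}\gamma_{ij}\log\gamma_{ij}-2\sum_im_i\log m_i$ is continuous on the set of all symmetric probability matrices. Define
\[
J(m,\rho):=\min_{\gamma\in\mathcal E(m,\rho)}I(\gamma).
\]
Note that $J(m,0)=0$. Also, $J(m,\rho)$ is unchanged if we delete the points of zero weight or translate all the points.

\begin{lemma}\label{lem:usc}
The function $J$ is upper semicontinuous on $\Delta\times[0,1)$.
\end{lemma}

\begin{proof}
Let $(m^k,\rho^k)\to(m,\rho)$, and let $\gamma$ attain $J(m,\rho)$. Since $\gamma^0$ is continuous and non-negative, there are $t_k\in[0,1]$ with $t_k\to1$ and $\gamma^0(m^k,\rho^k)\ge t_k\gamma^0(m,\rho)$ entrywise. Put
\[
\gamma^k=\gamma^0(m^k,\rho^k)+t_k\big(\gamma-\gamma^0(m,\rho)\big).
\]
Then $\gamma^k\ge t_k\gamma\ge0$. The matrix in parentheses solves the homogeneous version of \eqref{eq:constraints}, so $\gamma^k\in\mathcal E(m^k,\rho^k)$. As $\gamma^k\to\gamma$, we get $\limsup_kJ(m^k,\rho^k)\le I(\gamma)$.
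\end{proof}

The next lemma gives a smooth function that touches $J$ from below.

\begin{lemma}\label{lem:dual}
Suppose all $m_i>0$, and let $\gamma$ attain $J(m,\rho)$. There exist $f_i\in\R$ and $x_i\in\R^n$ with the following property. For all $m'\in\Delta$, $\rho'\in[0,1)$ and $b\in\R^N$, the number $J(m',\rho')$ is at least
\begin{equation}\label{eq:L}
\begin{split}
L(m',\rho',b):={}&2\sum_im_i'\Big(f_i+b_i+x_i\cdot\big(\rho'y_i+(1-\rho')\bar m'\big)\Big)\\
&-2H(m'|m)-\log\sum_{ij}\gamma_{ij}e^{b_i+b_j}.
\end{split}
\end{equation}
Moreover $L(m,\rho,0)=J(m,\rho)$.
\end{lemma}

\begin{proof}
All entries of $\gamma^0(m,\rho)$ are positive. The same is then true of $\gamma$. Otherwise, passing to $(1-t)\gamma+t\gamma^0(m,\rho)$ would change $I$ by $Kt\log t+O(t)$ with $K>0$, which is negative for small $t$.

So $\gamma$ is a critical point of $I$ on the affine space of symmetric matrices satisfying \eqref{eq:constraints}. By the Lagrange multiplier rule for linear constraints, there are $f_i$ and $x_i$ such that
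\begin{equation}\label{eq:mult}
\log\frac{\gamma_{ij}}{m_im_j}=f_i+f_j+x_i\cdot y_j+x_j\cdot y_i .
\end{equation}
For any $\gamma'\in\mathcal E(m',\rho')$ we have
\[
I(\gamma')=H(\gamma'|\gamma)-2H(m'|m)+\sum_{ij}\gamma'_{ij}\log\frac{\gamma_{ij}}{m_im_j}.
\]
By \eqref{eq:mult}, the symmetry of $\gamma'$ and \eqref{eq:constraints}, the last sum equals
\[
2\sum_im_i'\Big(f_i+x_i\cdot\big(\rho'y_i+(1-\rho')\bar m'\big)\Big).
\]
Bounding $H(\gamma'|\gamma)$ from below by \eqref{eq:Gibbs}, with the test function $b_i+b_j$, gives $I(\gamma')\ge L(m',\rho',b)$. This is an equality when $\gamma'=\gamma$ and $b=0$.
\end{proof}

\subsection{A maximum principle}

\begin{proposition}\label{prop:finite}
We have $J(m,\rho)\le R(\rho)$ on $\Delta\times[0,1)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\kappa>1$ and $\rho_1<1$ such that $J-\kappa R$ takes a positive value on $\Delta\times[0,\rho_1]$. By Lemma \ref{lem:usc} it attains its maximum on this compact set, say at $(m,\rho)$. Since $J(\cdot,0)=0$, we have $\rho>0$. After deleting points and translating, we may assume that all $m_i>0$ and that $\bar m=0$.

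Let $\gamma$, $f$, $x$ and $L$ be as in Lemma \ref{lem:dual}. Then
\begin{equation}\label{eq:max}
L(m',\rho',b)-\kappa R(\rho')\le L(m,\rho,0)-\kappa R(\rho)
\end{equation}
for all $m'\in\Delta$, $\rho'\in[0,\rho]$ and $b\in\R^N$. Put
\[
A=2\sum_im_i\,x_i\cdot y_i,\qquad C=\sum_im_i\,y_iy_i^\top .
\]

\emph{Variation of $\rho$.} Take $m'=m$ and $b=0$ in \eqref{eq:max}, and differentiate from the left at $\rho'=\rho$. This gives
\begin{equation}\label{eq:lower}
A\ge\kappa R'(\rho)=\frac{\kappa n\rho}{1-\rho^2}.
\end{equation}

\emph{Variation of the weights.} Let $v\in\R^n$ satisfy $v^\top Cv=1$, and put $a_i=v\cdot y_i$. By \eqref{eq:constraints} and $\bar m=0$,
\[
\sum_im_ia_i=0,\qquad\sum_im_ia_i^2=1,\qquad\sum_{ij}\gamma_{ij}(a_i+a_j)^2=2(1+\rho).
\]
For small $t$, take
\[
\rho'=\rho,\qquad m_i'=m_i(1+ta_i),\qquad b_i=\frac{ta_i}{1+\rho}.
\]
Then $\bar m'=tCv$, and the terms of \eqref{eq:L} that are not affine in $t$ are
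\begin{align*}
2\sum_im_i'b_i&=\frac{2t^2}{1+\rho},\\
2(1-\rho)\sum_im_i'\,x_i\cdot\bar m'&=2(1-\rho)\sum_im_i(t+t^2a_i)\,x_i\cdot Cv,\\
-2H(m'|m)&=-t^2+O(t^3),\\
-\log\sum_{ij}\gamma_{ij}e^{b_i+b_j}&=-\frac{t^2}{1+\rho}+O(t^3).
\end{align*}
By \eqref{eq:max}, $t=0$ is a local maximum of $L$ along this curve. So the coefficient of $t^2$ is not positive:
\begin{equation}\label{eq:second}
2(1-\rho)\sum_im_i\,(v\cdot y_i)\,(x_i\cdot Cv)\le\frac{\rho}{1+\rho}.
\end{equation}

Let $d\le n$ be the rank of $C$, and choose $v_1,\dots,v_d$ with $v_k^\top Cv_l=\delta_{kl}$. Each $y_i$ lies in the range of $C$, so $\sum_k(v_k\cdot y_i)\,Cv_k=y_i$. Summing \eqref{eq:second} over $v=v_1,\dots,v_d$ gives $(1-\rho)A\le d\rho/(1+\rho)$. Hence
\[
A\le\frac{n\rho}{1-\rho^2}.
\]
Since $\kappa>1$ and $\rho>0$, this contradicts \eqref{eq:lower}.
\end{proof}

\subsection{General measures}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
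Let $V$ have law $\nu$. Let $V_k$ be its conditional expectations along an increasing sequence of finite $\sigma$-algebras that generate $\sigma(V)$. The laws $\nu_k$ of $V_k$ have finite support and mean $\bar\nu$. They are uniformly integrable and converge weakly to $\nu$.

By Proposition \ref{prop:finite} there are Stein pairs for $(\nu_k,\rho)$ whose laws $\gamma_k$ satisfy $I(\gamma_k)\le R(\rho)$. The $\gamma_k$ are tight, so a subsequence converges weakly to a symmetric $\gamma\in\Pi(\nu,\nu)$. For bounded continuous $\zeta$, the identity
\[
\int\zeta(y)\big(y'-\rho y-(1-\rho)\bar\nu\big)\,d\gamma_k(y,y')=0
\]
passes to the limit by uniform integrability. This gives \eqref{eq:reg}. By lower semicontinuity,
\[
I(\gamma)\le\liminf_kH(\gamma_k|\nu_k\otimes\nu_k)\le R(\rho).
\]
Sharpness was shown in Example \ref{ex:gauss}.
\end{proof}

\section{Costs with non-negative cross curvature}\label{sec:gap}

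\subsection{The quadratic cost}

For measures $\mu,\nu$ on $\R^n$ with finite second moments, put
\[
\Phi(\mu,\nu)=\sup_{\gamma\in\Pi(\mu,\nu)}\Big\{\int p\cdot q\,d\gamma-I(\gamma)\Big\}.
\]
Let $\gamma\in\Pi(\mu,\nu)$ be arbitrary, and glue it to a pair from Theorem \ref{thm:pair}. Testing $\Phi$ with the law of $(X,Y')$ and using \eqref{eq:glue1} and \eqref{eq:glue2}, we obtain
\begin{equation}\label{eq:Phi}
\Phi(\mu,\nu)\ge\rho\int p\cdot q\,d\gamma+(1-\rho)\,\bar\mu\cdot\bar\nu-R(\rho),\qquad0\le\rho<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Rescaling $p$ by $1/\eps$ divides $S$ and the gap by $\eps$, and replaces $\eps$ by $1$. So we may assume that $\eps=1$, and also that $\bar\mu=\bar\nu=0$. Then $\T_1-\T_0=S-\Phi(\mu,\nu)$. By \eqref{eq:Phi} with $\gamma=\gamma_0$, this is at most $(1-\rho)S+R(\rho)$. Minimizing over $\rho$ gives \eqref{eq:main}.

Example \ref{ex:gauss} shows that equality holds for the stated Gaussians. Conversely, suppose that $S>0$ and that equality holds. Define $\rho\in(0,1)$ by $S=n\rho/(1-\rho^2)$, so that
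\begin{equation}\label{eq:equality}
\Phi(\mu,\nu)=\rho S-R(\rho).
\end{equation}
We use the standard structure theorem for entropic transport \cite[Theorem 4.2]{Nutz}. It says that $\Phi(\mu,\nu)$ has a unique maximizer $\gamma_1$, and that
\[
\frac{d\gamma_1}{d(\mu\otimes\nu)}=e^{p\cdot q-f_1(p)-f_2(q)}
\]
for some $f_1\in L^1(\mu)$ and $f_2\in L^1(\nu)$. In particular $\Phi(\mu,\nu)=\int f_1\,d\mu+\int f_2\,d\nu$.

\emph{Step 1: the optimal coupling is linear.} Glue $\gamma_0$ to any pair given by Theorem \ref{thm:pair}. By \eqref{eq:equality}, the law of $(X,Y')$ is $\gamma_1$ and $I(X;Y')=R(\rho)$. The covariance $C$ of $\nu$ must be invertible. Otherwise we could apply Theorem \ref{thm:pair} in a smaller dimension and obtain a pair with less information.

By \eqref{eq:glue2} we have $I(Y;Y'\,|\,X)=0$. Hence $\rho Y=\E[Y'\,|\,X,Y]=\E[Y'\,|\,X]$, and $Y$ is almost surely a function of $X$. Exchanging the roles of $\mu$ and $\nu$ shows that also $X=U(Y)$ almost surely, for a measurable map $U$. It follows that the law of $(Y,Y')$ has density
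\[
\exp\big(U(y)\cdot y'-f_1(U(y))-f_2(y')\big)
\]
with respect to $\nu\otimes\nu$. This density is symmetric, because $(Y,Y')$ is exchangeable. With $\omega=f_1\circ U-f_2$, this means that
\[
U(y)\cdot y'-U(y')\cdot y=\omega(y)-\omega(y')\qquad\text{almost everywhere.}
\]
Both marginals are centered, so integrating in $y'$ shows that $\omega$ is constant. Thus $U(y)\cdot y'=U(y')\cdot y$. Multiplying by $y'$ and integrating gives $CU(y)=\E[YU(Y)^\top]\,y$. Therefore $U(y)=By$ for a matrix $B$, and the same identity shows that $B$ is symmetric.

\emph{Step 2: identification of $B$ and of the potentials.} Let $a$ be bounded with $\int a\,d\nu=0$. For small $t$ put
\[
\nu_t=(1+ta)\nu,\qquad\mu_t=U_\#\nu_t,\qquad b=\frac{ta}{1+\rho}.
\]
Since $U$ is almost surely invertible, $H(\mu_t|\mu)=H(\nu_t|\nu)$. Every $\gamma'\in\Pi(\mu_t,\nu_t)$ with finite information satisfies
\[
\int p\cdot q\,d\gamma'-I(\gamma')=\int(f_1\circ U+f_2)\,d\nu_t+2H(\nu_t|\nu)-H(\gamma'|\gamma_1).
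\]
Applying \eqref{eq:Gibbs} with the test function $b(U^{-1}(p))+b(q)$ gives
\[
\Phi(\mu_t,\nu_t)\le\int(f_1\circ U+f_2-2b)\,d\nu_t+2H(\nu_t|\nu)+\log\E e^{b(Y)+b(Y')}.
\]
On the other hand, \eqref{eq:Phi} gives
\[
\Phi(\mu_t,\nu_t)\ge\rho\int y\cdot By\,d\nu_t+(1-\rho)\,\bar\nu_t\cdot B\bar\nu_t-R(\rho).
\]
The difference between these two bounds is a smooth non-negative function of $t$, and it vanishes at $t=0$ by \eqref{eq:equality}. Its linear term is therefore zero for every $a$, which means that
\begin{equation}\label{eq:EL}
f_1(By)+f_2(y)-\rho\,y\cdot By\quad\text{is constant $\nu$-almost everywhere.}
\end{equation}
Its quadratic term is non-negative:
\[
-\frac{1-\rho}{1+\rho}\,\E a(Y)^2+\frac{\E(a(Y)+a(Y'))^2}{2(1+\rho)^2}\ge(1-\rho)\,\E[a(Y)Y]\cdot B\,\E[a(Y)Y].
\]
By continuity this holds for all centered $a\in L^2(\nu)$. Taking $a(y)=v\cdot y$ gives
\[
\frac{\rho}{1+\rho}\,v^\top Cv\ge(1-\rho)\,v^\top CBCv .
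\]
So $C^{1/2}BC^{1/2}\le s\,\Id$, where $s=\rho/(1-\rho^2)$. The trace of the left side is $\E[Y\cdot BY]=S=ns$. Hence $B=sC^{-1}$.

\emph{Step 3: the marginals are Gaussian.} After the change of variables $(p,q)\mapsto(B^{-1/2}p,B^{1/2}q)$, we may assume that $B=\Id$. Then $\mu=\nu$ and $S=\E|Y|^2$. By \eqref{eq:EL} and the constancy of $\omega$, there is a constant $K>0$ such that
\[
f_1(y)+f_2(y')=\frac\rho2\big(|y|^2+|y'|^2\big)+\log K .
\]
Thus $\Phi(\mu,\nu)=\rho S+\log K$, and \eqref{eq:equality} gives $K=(1-\rho^2)^{n/2}$. Put $\alpha=e^{-\rho|y|^2/2}\nu$. Since $\gamma_1$ has total mass one, $K=\iint e^{y\cdot y'}d\alpha\,d\alpha$.

Let $k_1$ and $k_2$ be the densities of $\alpha*N(0,\Id)$ and $N(0,(1+\rho)\Id)$ with respect to $N(0,\Id)$. Then $k_1(z)=\int e^{z\cdot y-|y|^2/2}d\alpha(y)$, and Gaussian integration gives, in $L^2(N(0,\Id))$,
\[
\|k_1\|^2=K,\qquad\|k_2\|^2=(1-\rho^2)^{-n/2},\qquad\langle k_1,k_2\rangle=\int e^{\rho|y|^2/2}d\alpha=1 .
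\]
So equality holds in the Cauchy--Schwarz inequality, and $k_1$ is a multiple of $k_2$. Taking Fourier transforms, we see that $\alpha$ is a multiple of $N(0,\rho\Id)$. Hence $\mu=\nu=N(0,s\Id)$. Undoing the linear changes of variables completes the proof.
\end{proof}

\begin{remark}[The Blaschke--Santal\'o inequality]\label{rem:BS}
By \eqref{eq:Fexplicit}, $F(\sigma)=\frac12\log(e\sigma)+o(1)$ as $\sigma\to\infty$. For marginals satisfying \eqref{eq:Pal}, letting $\eps\to0$ in \eqref{eq:main} therefore gives
\[
\frac12\big(\mathcal H(\mu)+\mathcal H(\nu)\big)\le\frac n2\log\frac{2\pi eS}{n}.
\]
This is the scale-invariant form of the symmetrized Talagrand inequality, which is dual to the functional Blaschke--Santal\'o inequality \cite{Fathi18}.

Both sides have a meaning in information geometry. For a smooth optimal map $D\phi$, the information metric on $G$ is $D^2\phi$. By the Monge--Amp\`ere equation, $\gamma_0$ has density $\sqrt{\mu(p)\nu(q)}$ with respect to its Riemannian volume. So the left side is the entropy of $\gamma_0$ on the statistical manifold $G$. The right side is the same entropy for a Gaussian plan with the same average divergence.
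\end{remark}

\subsection{A comparison theorem}\label{sec:curved}

The regression identity \eqref{eq:reg} combines with convexity as follows.

\begin{proposition}\label{prop:concave}
Let $M'\subset\R^n$ be open and convex, and let $c$ and $b$ be $C^1$ functions on $M\times M'$ and $M'$ respectively. Suppose that $u_p:=b-c(p,\cdot)$ is convex for every $p\in M$. Let $\mu$ and $\nu$ have compact supports, and let $\gamma_0$ be an optimal coupling. Then \eqref{eq:main} holds for all $\eps>0$, with $S$ replaced by
\[
S_b=\int Du_p(q)\cdot(q-\bar\nu)\,d\gamma_0(p,q)\ge0 .
\]
\end{proposition}

\begin{proof}
Glue $\gamma_0$ to a pair from Theorem \ref{thm:pair}. Since $\E b(Y)=\E b(Y')$, convexity and \eqref{eq:glue1} give
\[
0\le\E c(X,Y')-\T_0=\E\big[u_X(Y)-u_X(Y')\big]\le\E\big[Du_X(Y)\cdot(Y-Y')\big]=(1-\rho)S_b .
\]
By \eqref{eq:glue2}, $I(X;Y')\le R(\rho)$. So $\T_\eps-\T_0\le(1-\rho)S_b+\eps R(\rho)$, and we minimize over $\rho$.
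\end{proof}

Cross curvature provides canonical choices of the coordinates and of $b$. Let $c$ be bi-convex and fix $p_0\in M$. Let $\bar q$ be the barycenter of $\nu$ in the coordinate $\eta=-D_pc(p_0,q)$. For $(p,q)\in M\times M'$, consider the two null geodesics, parametrized on $[0,1]$, that form the path
\[
(p_0,\bar q)\longrightarrow(p_0,q)\longrightarrow(p,q).
\]
Let $W(p,q)\in T_{(p_0,q)}(M\times M')$ be the sum of their velocities at the corner $(p_0,q)$.

\begin{theorem}\label{thm:curved}
Let $c$ be bi-convex with non-negative cross curvature. Let $\mu$ and $\nu$ have compact supports, and let $\gamma_0$ be an optimal coupling. Then for every $p_0\in M$ and every $\eps>0$,
\[
\T_\eps(\mu,\nu)-\T_0(\mu,\nu)\le n\eps\,F\Big(\frac{S_h}{n\eps}\Big),\qquad S_h=\int h(W,W)\,d\gamma_0 .
\]
\end{theorem}

\begin{proof}
Identify $M'$ with a convex open subset of $T^*_{p_0}M$ through the coordinate $\eta$. Vertical geodesics over $p_0$ are then straight lines. By Lemma \ref{lem:KM}, Proposition \ref{prop:concave} applies with $b=c(p_0,\cdot)$.

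Write $W=u\oplus v$. In the coordinate $\eta$, the vertical velocity $v$ is $\eta-\bar\nu$. Along the horizontal geodesic $D_qc(\cdot,q)$ is affine, so $c_{:\bar j}(p,q)-c_{:\bar j}(p_0,q)=c_{i:\bar j}(p_0,q)u^i$. The integrand of $S_b$ is therefore
\[
\big(c_{:\bar j}(p_0,q)-c_{:\bar j}(p,q)\big)v^{\bar j}=-c_{i:\bar j}(p_0,q)\,u^iv^{\bar j}=h(W,W).\qedhere
\]
\end{proof}

For the quadratic cost $h(W,W)=(p-p_0)\cdot(q-\bar\nu)$, so $S_h=S$ and we recover \eqref{eq:main}.

\begin{example}[The logarithmic cost]
The cost $c(p,q)=\frac1\alpha\log(1+\alpha p\cdot q)$ on $(0,\infty)^n\times(0,\infty)^n$, with $\alpha>0$, generates the $L^{(\alpha)}$-divergence and is the curved model studied in \cite{WY}. It is concave in $q$. So Proposition \ref{prop:concave} applies with $b=0$ and
\[
S_b=\int\frac{p\cdot(\bar\nu-q)}{1+\alpha p\cdot q}\,d\gamma_0 .
\]
\end{example}

\begin{example}[General smooth costs]
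Let $c$ be any $C^2$ cost on $\R^n\times\R^n$, and let the marginals have compact supports. Restrict $c$ to a product of large balls, and take $b=\frac\Lambda2|q|^2$ with $\Lambda$ large. Then Proposition \ref{prop:concave} and \eqref{eq:Fexplicit} give
\[
\T_\eps-\T_0\le\frac{n\eps}2\Big(1+\log\Big(1+\frac{S_b}{n\eps}\Big)\Big).
\]
No density is needed, and the cost may be degenerate.
\end{example}

\section{Consequences for dually flat geometry}\label{sec:flat}

\subsection{Bregman divergences}

A single Stein pair serves all Bregman divergences at once. For a convex $C^1$ function $\phi$ on a convex open set $\Theta\subset\R^n$, write
\[
\mathbf D_\phi[y':y]=\phi(y')-\phi(y)-D\phi(y)\cdot(y'-y).
\]

\begin{lemma}\label{lem:Bregman}
Let $\nu$ have compact support in $\Theta$, and let $(Y,Y')$ be a Stein pair for $(\nu,\rho)$. Then
\[
\E\,\mathbf D_\phi[Y':Y]=(1-\rho)\iint\mathbf D_\phi\,d\nu\,d\nu .
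\]
\end{lemma}

\begin{proof}
Since $\E\phi(Y')=\E\phi(Y)$, \eqref{eq:reg} shows that the left side is $(1-\rho)\E[D\phi(Y)\cdot(Y-\bar\nu)]$. The same computation for an independent pair, where $\rho=0$, identifies this expectation with the double integral.
\end{proof}

By Theorem \ref{thm:pair}, $R(\rho)$ nats thus suffice to reduce every Bregman distortion by the factor $1-\rho$, while preserving the law of the source.

\subsection{The capacity of exponential families}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
We may assume that $w$ has compact support in $\Theta$. Indeed, if we condition $w$ on compact sets increasing to $\Theta$, then $\bar D$ converges, the joint laws of $(\theta,Z)$ converge, and $I$ is lower semicontinuous.

Let $(\theta,\theta')$ be a pair given by Theorem \ref{thm:pair} for $(w,\rho)$, and let $Z$ have conditional law $P_\theta$ given $(\theta,\theta')$. We use the resolvability argument of Barron \cite{Barron}. The relative entropy of the law of $(\theta,\theta',Z)$ with respect to $w(d\theta)\,w(d\theta')\,P_{\theta'}(dz)$ equals
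\[
I(\theta;\theta')+\E H(P_\theta|P_{\theta'}).
\]
Forgetting $\theta'$ turns these two measures into the law of $(\theta,Z)$ and the product of its marginals. Also $H(P_\theta|P_{\theta'})=\mathbf D_\phi[\theta':\theta]$. So data processing and Lemma \ref{lem:Bregman} give
\[
I(\theta;Z)\le R(\rho)+(1-\rho)\bar D .
\]
Minimizing over $\rho$ proves \eqref{eq:cap}.

For optimality we use a random spherical code, as in the analysis of dense associative memories \cite{LM}. Let $\tau$ be the first coordinate of a uniform unit vector in $\R^n$. Its density is proportional to $(1-t^2)^{(n-3)/2}$, so Laplace's method gives
\begin{equation}\label{eq:Laplace}
\E e^{n\sigma(\tau-1)}=e^{-nF(\sigma)+o(n)} .
\end{equation}
Fix $0<r<F(\sigma)$ and put $N=\lceil e^{nr}\rceil$. Let $\theta_1,\dots,\theta_N$ be independent and uniform on the sphere of radius $\sqrt{n\sigma}$. Consider the family $P_\theta(j)\propto e^{\theta\cdot\theta_j}$ on $\{1,\dots,N\}$, with the uniform prior $w$ on the points $\theta_i$. Then $|D\phi|\le\sqrt{n\sigma}$, so by the Cauchy--Schwarz inequality
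\[
\bar D=\int D\phi(\theta)\cdot(\theta-\bar w)\,dw\le n\sigma .
\]
The average probability of error satisfies
\[
\frac1N\sum_i\big(1-P_{\theta_i}(i)\big)\le\frac1N\sum_i\sum_{j\ne i}e^{\theta_i\cdot\theta_j-n\sigma}.
\]
By \eqref{eq:Laplace}, the expectation of the right side tends to zero. So for a suitable choice of the points the error probability tends to zero, and Fano's inequality gives $I(\theta;Z)\ge(1-o(1))\,nr$. Finally we let $r\uparrow F(\sigma)$.
\end{proof}

\begin{corollary}[Minimax redundancy]
Let $\Theta_0\subset\Theta$ satisfy $H(P_\theta|P_{\theta'})\le D_0$ for all $\theta,\theta'\in\Theta_0$. Then for every sample size $k$,
\[
\inf_Q\sup_{\theta\in\Theta_0}H(P_\theta^{\otimes k}\,|\,Q)\le\frac n2+\frac n2\log\Big(1+\frac{kD_0}n\Big),
\]
where $Q$ ranges over all probability measures on $k$ observations.
\end{corollary}

\begin{proof}
By the redundancy--capacity theorem \cite{Haussler}, the left side is the supremum of $I(\theta;Z_1,\dots,Z_k)$ over priors on $\Theta_0$. The measures $P_\theta^{\otimes k}$ form an $n$-parameter exponential family, and $\bar D\le kD_0$ for each such prior. Now apply \eqref{eq:cap} and \eqref{eq:Fexplicit}.
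\end{proof}

\subsection{Bregman balls in convex bodies}

Our last application is an analogue of John's theorem on ellipsoids. For a compactly supported probability measure $\beta$ on $\R^n$, put
\[
\Lambda_\beta^*(y)=\sup_{\theta\in\R^n}\Big\{\theta\cdot y-\log\int e^{\theta\cdot z}d\beta(z)\Big\}.
\]
In the exponential family generated by $\beta$, this is the divergence from the member with mean $y$ to $\beta$. Its sublevel sets are Bregman balls centered at $\bar\beta$, and they lie in the convex hull of the support of $\beta$.

\begin{corollary}
For every compact convex set $K\subset\R^n$ and every $0\le\rho<1$, there is a probability measure $\beta$ on $K$ such that
\[
\bar\beta+\rho(K-\bar\beta)\subset\{\Lambda_\beta^*\le R(\rho)\}\subset K .
\]
\end{corollary}

\begin{proof}
For $y\in K$, let $\mathcal A_y$ be the set of probability measures $\beta$ on $K$ with $\Lambda_\beta^*(\rho y+(1-\rho)\bar\beta)\le R(\rho)$. This set is weakly closed, since the left side is a supremum of continuous functions of $\beta$.

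Let $\beta$ have finite support, and let $(Y,Y')$ be a pair given by Theorem \ref{thm:pair} for $(\beta,\rho)$. Applying \eqref{eq:Gibbs} to the conditional law of $Y'$ given $Y$, we get
\[
\E\Lambda_\beta^*\big(\rho Y+(1-\rho)\bar\beta\big)\le I(Y;Y')\le R(\rho).
\]
So $\beta\in\mathcal A_y$ for some $y$ in its support. By the Knaster--Kuratowski--Mazurkiewicz lemma, any finitely many of the sets $\mathcal A_y$ have a common point. By compactness, all of them do.
\end{proof}

Taking $\rho=(n+1)^{-1/2}$ gives $R(\rho)\le\frac12$. So every convex body, symmetric or not, is within a factor $\sqrt{n+1}$ of such a Bregman ball of radius $\frac12$. With ellipsoids, the simplex requires the factor $n$.

\section{Conclusion}

We have shown that the entropic gap obeys a comparison principle. Its size is controlled by the cross-difference, the extremal model is the flat cost with Gaussian marginals, and non-negative cross curvature is sufficient for the comparison. The same coupling theorem gives the capacity of exponential families. Several questions remain open.

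We have identified the cases of equality only for the quadratic cost. For the logarithmic cost, one may hope for a sharper bound in which $F$ depends on the curvature. We also do not know whether some form of Theorem \ref{thm:curved} holds under the weaker Ma--Trudinger--Wang condition, which constrains $\mathfrak S(u,v)$ only when $u\oplus v$ is null.

The proof of Theorem \ref{thm:pair} treats one value of $\rho$ at a time. It would be interesting to know whether there is always a single reversible Markov process $(Y_t)$ with stationary law $\nu$ such that each $(Y_0,Y_t)$ is a Stein pair for $(\nu,e^{-t})$ with information at most $R(e^{-t})$. Such a process would be a universal substitute for the Ornstein--Uhlenbeck process, and would connect our results with the dynamic transport problems raised in \cite{WY}.

\begin{thebibliography}{99}\small

\bibitem{Aminian} G.~Aminian, H.~Arjmandi, A.~Gohari, M.~Nasiri-Kenari and U.~Mitra. Capacity of diffusion-based molecular communication networks over LTI-Poisson channels. \emph{IEEE Trans. Mol. Biol. Multi-Scale Commun.} 1, 2015.

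\bibitem{AC} E.~Aras and T.~A.~Courtade. Entropy inequalities and Gaussian comparisons. arXiv:2206.14182, 2022.

\bibitem{BWO} Y.~Bai, X.~Wu and A.~\"Ozg\"ur. Information constrained optimal transport: from Talagrand, to Marton, to Cover. \emph{IEEE Trans. Inform. Theory} 69, 2023.

\bibitem{Barron} A.~R.~Barron. Are Bayes rules consistent in information? In \emph{Open Problems in Communication and Computation}. Springer, 1987.

\bibitem{CPT} G.~Carlier, P.~Pegon and L.~Tamanini. Convergence rate of general entropic optimal transport costs. \emph{Calc. Var. Partial Differential Equations} 62, 2023.

\bibitem{CRLVP} L.~Chizat, P.~Roussillon, F.~L\'eger, F.-X.~Vialard and G.~Peyr\'e. Faster Wasserstein distance estimation with the Sinkhorn divergence. \emph{Adv. Neural Inf. Process. Syst.} 33, 2020.

\bibitem{CB90} B.~S.~Clarke and A.~R.~Barron. Information-theoretic asymptotics of Bayes methods. \emph{IEEE Trans. Inform. Theory} 36, 1990.

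\bibitem{CKLR} A.~Colesanti, A.~Kolesnikov, G.~Livshyts and L.~Rotem. On weighted Blaschke--Santal\'o and strong Brascamp--Lieb inequalities. arXiv:2409.11503, 2024.

\bibitem{CT21} G.~Conforti and L.~Tamanini. A formula for the time derivative of the entropic cost and applications. \emph{J. Funct. Anal.} 280, 2021.

\bibitem{EN} S.~Eckstein and M.~Nutz. Convergence rates for regularized optimal transport via quantization. \emph{Math. Oper. Res.} 49, 2024.

\bibitem{Fathi18} M.~Fathi. A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure. \emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{Fathi19} M.~Fathi. Stein kernels and moment maps. \emph{Ann. Probab.} 47, 2019.

\bibitem{Haussler} D.~Haussler. A general minimax result for relative entropy. \emph{IEEE Trans. Inform. Theory} 43, 1997.

\bibitem{HO97} D.~Haussler and M.~Opper. Mutual information, metric entropy and cumulative relative entropy risk. \emph{Ann. Statist.} 25, 1997.

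\bibitem{JMPC} H.~Janati, B.~Muzellec, G.~Peyr\'e and M.~Cuturi. Entropic optimal transport between unbalanced Gaussian measures has a closed form. \emph{Adv. Neural Inf. Process. Syst.} 33, 2020.

\bibitem{KM10} Y.-H.~Kim and R.~J.~McCann. Continuity, curvature, and the general covariance of optimal transportation. \emph{J. Eur. Math. Soc.} 12, 2010.

\bibitem{KM12} Y.-H.~Kim and R.~J.~McCann. Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular). \emph{J. Reine Angew. Math.} 664, 2012.

\bibitem{Klartag} B.~Klartag. Isotropic constants and Mahler volumes. \emph{Adv. Math.} 330, 2018.

\bibitem{LM} C.~Lucibello and M.~M\'ezard. Exponential capacity of dense associative memories. \emph{Phys. Rev. Lett.} 132, 2024.

\bibitem{NT} S.~Nakamura and H.~Tsuji. The functional volume product under heat flow. arXiv:2401.00427, 2024.

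\bibitem{Nutz} M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.

\bibitem{Pal} S.~Pal. On the difference between entropic cost and the optimal transport cost. \emph{Ann. Appl. Probab.} 34, 2024.

\bibitem{PW18} S.~Pal and T.-K.~L.~Wong. Exponentially concave functions and a new information geometry. \emph{Ann. Probab.} 46, 2018.

\bibitem{PC19} G.~Peyr\'e and M.~Cuturi. Computational optimal transport. \emph{Found. Trends Mach. Learn.} 11, 2019.

\bibitem{Stein} C.~Stein. \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.

\bibitem{WY} T.-K.~L.~Wong and J.~Yang. Pseudo-Riemannian geometry embeds information geometry in optimal transport. arXiv preprint, 2019.

\bibitem{ZCOW} J.~Zou, J.~Chen, A.~\"Ozg\"ur and J.~Wang. A self-coupling Gaussian extremal inequality for information-constrained optimal transport with applications to rate-distortion-perception. arXiv:2610.25041, 2026.

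\end{thebibliography}

\end{document}
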